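\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\cC}{\mathcal{C}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Tight bounds on the $k$-strong induced arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-strong induced arboricity $f_k(G)$ is the least number of induced forests, with at least $k$ edges in every component, that cover every edge of $G$ lying in some such forest.
Axenovich, Gon\c{c}alves, Rollin and Ueckerdt proved that $f_k$ is bounded on every class of bounded expansion.
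For planar graphs and graphs of bounded tree-width their proof leads to the bound $2^{O(k\log k)}$, while their lower bound is linear in $k$.

We determine the order of magnitude.
In a class of bounded expansion with clique number $\omega\geq3$ we prove $f_k(G)=O((\omega-1)^{k/2}+\log(2+\rho_k(G)))$, where $\rho_k(G)$ is the largest density of a graph with a $(\leq k)$-subdivision in $G$. Both terms are necessary.
In particular, the maximum of $f_k$ is $\Theta(3^{k/2})$ for planar graphs and $\Theta(t^{k/2})$ for graphs of tree-width $t\geq 2$.
We also characterize the subgraph-closed classes on which every $f_k$ is bounded.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and let $k\geq1$.
A \emph{$k$-strong forest} of $G$ is an induced forest in which every component has at least $k$ edges.
An edge is \emph{$k$-valid} if it lies in an induced tree with $k$ edges, called a \emph{witness tree} for it.
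The {\bf\emph{$k$-strong induced arboricity}} $f_k(G)$ is the least number of $k$-strong forests that cover the $k$-valid edges.
A class of graphs is \emph{$f_k$-bounded} if $f_k$ is bounded on it, and \emph{$f$-bounded} if this holds for all $k$.

These notions are due to Axenovich, Gon\c{c}alves, Rollin and Ueckerdt~\cite{AGRU}, who were motivated by vertex-distinguishing labelings.
Their main theorem says that classes of bounded expansion are $f$-bounded.
Its proof gives
\[
 f_k(G)\leq\binom{q}{k+1}(2k)^{k+1}
\]
whenever $G$ has a $(k+1)$-tree-depth coloring with $q\geq k+1$ colors.
For classes excluding a topological minor, $q$ can be taken polynomial in $k$~\cite{PS,DFMS,HLMR}, and the bound becomes $2^{O(k\log k)}$.
The lower bounds in~\cite{AGRU} for such classes are linear in $k$, and that paper asks for the right order of magnitude for bounded tree-width.
It also shows that bounded expansion is not necessary for being $f$-bounded.
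Later work concerns $k=1$: Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU} characterized the $f_1$-bounded classes, building on Dvo\v{r}\'ak~\cite{Dvo}, and Goetze and Zang~\cite{GZ} studied induced covers by other graphs.
We know of no better bounds for large $k$.

\paragraph{Our results:}
Let $\rho_k(G)$ be the maximum of $|E(J)|/|V(J)|$ over all graphs $J$ such that $G$ contains a subdivision of $J$ with at most $k$ new vertices on each edge.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of bounded expansion whose graphs have clique number at most $\omega$, where $\omega\geq3$.
There is a constant $c=c(\cC)$ such that for all $k\geq1$ and $G\in\cC$,
\[
 f_k(G)\leq c\left((\omega-1)^{k/2}+\log_2(2+\rho_k(G))\right).
\]
\end{theorem}

Neither term can be improved by more than a constant factor.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=(\roman*)]
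\item For all $b\geq2$ and $k\geq1$ there is a graph $G$ with $f_k(G)\geq b^{\lfloor k/2\rfloor}$ whose blocks are cliques on at most $b+1$ vertices.
\item For all integers $n_3,n_4,\ldots\geq2$ there is a class $\{G_3,G_4,\ldots\}$ of bounded expansion and clique number $3$ with $\rho_k(G_k)\leq n_k+1$ and $f_k(G_k)\geq\log_2n_k$.
\end{enumerate}
\end{theorem}

If $\cC$ excludes a topological minor, then it has bounded expansion~\cite{NO}, and $\rho_k$ is bounded independently of $k$~\cite{Mad}.
So the two theorems give the following.

\begin{corollary}
For fixed $t$ and $k\to\infty$, the maximum of $f_k$ is
\begin{enumerate}[label=(\roman*)]
\item $\Theta(2^{k/2})$ for outerplanar graphs and $\Theta(3^{k/2})$ for planar graphs,
\item $\Theta(t^{k/2})$ for graphs of tree-width at most $t$, where $t\geq2$,
\item $\Theta((t-2)^{k/2})$ for graphs with no $K_t$ minor, and for graphs with no subdivision of $K_t$, where $t\geq4$.
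\end{enumerate}
\end{corollary}

Next we identify the exact hypothesis needed in the theorem of~\cite{AGRU}, for classes closed under subgraphs.
For $\ell\geq2$, the \emph{$\ell$-lollipop} with ends $u,v$ consists of a path $uw_1\cdots w_{\ell+1}$ and a further vertex $v$ adjacent to $w_\ell$ and $w_{\ell+1}$.
A \emph{gadget} is a lollipop, or a path with one or two internal vertices.
For a gadget $\Gamma$, a \emph{$\Gamma$-replacement} of a graph $J$ is obtained by replacing each edge of $J$ with its own copy of $\Gamma$ having the same ends, in either order.

\begin{theorem}\label{thm:char}
Let $\cC$ be a class closed under taking subgraphs.
\begin{enumerate}[label=(\roman*)]
\item $\cC$ is $f$-bounded if and only if, for each gadget $\Gamma$, the graphs with a $\Gamma$-replacement in $\cC$ have bounded chromatic number.
\item If $\cC$ is triangle-free, then it is $f$-bounded if and only if it is $f_1$-bounded and $f_2$-bounded. In this case $f_k(G)=O(k^c)$ for $G\in\cC$, with an absolute exponent $c$.
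\end{enumerate}
\end{theorem}

For example, subdivide every edge of every graph three times and take all subgraphs.
This class is not nowhere dense, but $f_k$ is polynomially bounded on it, since its vertices of degree at least $3$ are at distance at least $4$.

\paragraph{Organization of the paper:}
Section~\ref{sec:prelim} collects tools.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the necessity in Theorem~\ref{thm:char}.
In Section~\ref{sec:count} we count edges that are not $k$-valid.
Section~\ref{sec:small} treats graphs of maximum degree $O(k^4)$, and Section~\ref{sec:large} reduces the general problem to this case.
We prove Theorems~\ref{thm:main} and~\ref{thm:char} in Section~\ref{sec:main} and list open problems in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:}
We identify an induced subgraph with its vertex set, and write $K+a$ for $K\cup\{a\}$.
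The set $N(W)$ consists of the vertices outside $W$ with a neighbor in $W$, and $N[W]=W\cup N(W)$.
Two sets \emph{touch} if they intersect or are joined by an edge.
The \emph{size} of a tree is its number of edges, and \emph{valid} means $k$-valid.
An indexed family of sets has \emph{load} at most $\lambda$ if each vertex is in at most $\lambda$ members.
To \emph{cover} edges always means to cover them by $k$-strong forests.
A graph with an orientation of out-degree at most $x$ is $2x$-degenerate, so it can be colored from lists of size $2x+1$. We use this repeatedly.

An \emph{$r$-shallow minor} is a minor whose branch sets have radius at most $r$.
A class has \emph{bounded expansion} if for every $r$ its $r$-shallow minors have bounded average degree.
A \emph{star coloring} is a proper coloring in which any two colors induce a star forest.
Classes of bounded expansion have star colorings with boundedly many colors~\cite{NO}.

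\paragraph{Standing assumptions:}
In the rest of this section and in Sections~\ref{sec:count}--\ref{sec:large} we assume $k\geq2$.
We work inside a graph $G$ that is $d$-degenerate, has a fixed star coloring with $d$ colors, and contains no $K_{b+2}$, where $b\geq2$.
We put
\[
 L=b^{k/2}.
\]
Implicit constants may depend on $d$ and $b$, and in Section~\ref{sec:small} on the class.
We write $\poly(k)$ for $O(k^c)$ with an absolute $c$.

\paragraph{Reaching a vertex:}
Let $Z(e)$ be the set of common neighbors of the ends of an edge $e$.
For an induced subgraph $H$ containing $e$, let $R_H(e)$ be the component of $H-Z(e)$ that contains $e$.
We say that $e$ \emph{reaches} $u$ in $H$ if $u\in R_H(e)$.
Equivalently, $H$ has an induced path with first edge $e$ and last vertex $u$.
Every induced tree of $H$ containing $e$ lies in $R_H(e)$.
Let $g_k(H)$ be the largest number of edges that are not valid in $H$ and reach a common vertex in $H$.
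Such edges are essentially the \emph{almost $k$-valid} edges of~\cite{AGRU}.

The argument for the first part of the next lemma is due to Fox, Loh and Sudakov~\cite{FLS}.

\begin{lemma}\label{lem:half}
\begin{enumerate}[label=(\roman*)]
\item Let $v$ be a vertex of a connected graph, and let $F$ be an induced forest avoiding $v$. Suppose $F$ is connected or has a neighbor of $v$ in every component. Then some induced tree contains $v$ and at least half of the vertices of $F$.
\item If $R_H(e)$ contains an induced tree on $2k$ vertices, then $e$ is valid in $H$.
\item If a connected graph has an induced tree on $2k$ vertices, then every vertex lies in a connected set of at most $4k$ vertices containing such a tree.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose every component has a neighbor of $v$.
Partition $F$ into subtrees, each with exactly one neighbor of $v$.
Contracting them gives a forest. Color this forest with two colors and take $v$ with the heavier class.
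If $F$ is connected and has no neighbor of $v$, do the same at the last vertex of a shortest path from $v$ to $N(F)$, and add the path.

(ii) Contract $e$ to a vertex $v$ in $R_H(e)$, and apply (i) to the tree minus the ends of $e$.
We obtain an induced tree with $v$ and at least $k-1$ other vertices.
It remains an induced tree when $e$ is restored, because $Z(e)$ was deleted.

(iii) Take a shortest path from the vertex to the tree.
If it has at least $2k$ vertices, use the first $2k$. Otherwise use its union with the tree.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $x>0$. A tree with non-negative vertex weights of total at least $x$ can be partitioned into subtrees of weight at least $x$, each having a vertex, its \emph{center}, whose deletion leaves components of weight less than $x$.
\end{lemma}
\begin{proof}
Take a partition into as many subtrees of weight at least $x$ as possible.
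Within a part, at most one side of any edge has weight at least $x$.
Orient each edge towards such a side, or arbitrarily if there is none. A sink is a center.
\end{proof}

We use the following theorem of Haxell~\cite{Hax}.
Suppose that each element of a finite set $X$ has a family of \emph{options}, which are sets of at most $p$ points.
Suppose that for every non-empty $I\subseteq X$, more than $(2p-1)(|I|-1)$ points are needed to meet all options of the elements of $I$.
Then one can choose pairwise disjoint options, one for each element.

\begin{lemma}\label{lem:load}
Let $X$ be a set of edges and $\lambda$ a positive integer.
\begin{enumerate}[label=(\roman*)]
\item Give each edge of $X$ some options with at most $p$ vertices each. Suppose that every vertex set $W$ meets all options of at most $\lambda|W|$ edges. Then one can choose an option for each edge so that the load is at most $2p\lambda$.
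\item If the edges of $X$ have witness trees of load at most $\lambda$, then $O(k\lambda)$ forests cover $X$.
\item If for every vertex set $W$ at most $\lambda|W|$ edges of $X$ fail to be valid edges of $H-W$, then $O(k^2\lambda)$ forests cover $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $2p\lambda$ disjoint copies of the vertex set and of the options.
Meeting all options of $I$ now takes at least $2p|I|$ points, so Haxell's theorem applies.
For (ii), order the vertices so that each has at most $d$ earlier neighbors.
Draw an arc from $T$ to $T'$ if $T'$ contains a vertex of $T$ or an earlier neighbor of one.
The out-degrees are at most $(k+1)(d+1)\lambda$, and touching trees are joined.
Each class of a proper coloring forms a $k$-strong forest.
Part (iii) follows from (i) and (ii).
\end{proof}

\section{Lower bounds}\label{sec:lower}

The bounds for paths in the next lemma are close to arguments in~\cite{AGRU,ADRU}.

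\begin{lemma}\label{lem:necessary}
Let $G$ be a $\Gamma$-replacement of a graph $J$ with at least one edge.
If $\Gamma$ is the $\ell$-lollipop, then $\chi(J)\leq2^{f_{\ell+1}(G)}$.
If $\Gamma$ is the path with $i\in\{1,2\}$ internal vertices, then $\chi(J)\leq2f_i(G)2^{f_i(G)}$.
\end{lemma}
\begin{proof}
Take an optimal cover, and label each vertex of $J$ by the set of forests containing it.
In a lollipop, the edge $w_\ell w_{\ell+1}$ is $(\ell+1)$-valid.
A forest covering it avoids $v$, and must contain $u$ to have a large enough component.
So the labeling is a proper coloring.

For paths, let $uv$ be an edge of $J$ whose ends have the same label.
Consider a forest covering a middle edge of its path.
It contains $u$ or $v$, hence both, and hence the whole path.
So each label class induces a graph of arboricity at most $f_i(G)$, which is $2f_i(G)$-colorable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
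(i) We modify the line graphs of trees used by Erd\H{o}s, Saks and S\'os~\cite{ESS}.
The case $k=1$ is trivial, so let $h=\lfloor k/2\rfloor\geq1$.
In the complete $b$-ary tree with root $r$ and leaves at distance $h$ from $r$, make every set of siblings a clique.
Induced paths in this graph have size at most $2h-1<k$.
Attach a pendant path of size $k$ at $r$.
The resulting graph is claw-free, so its induced trees are paths.
The $b^h$ edges from the leaves to their parents are valid.
A component of size at least $k$ containing one of them passes through $r$ into the pendant path, so it contains no other.
Thus these edges need distinct forests.

(ii) Let $G_k$ be a $(k-1)$-lollipop replacement of $K_{n_k}$.
Lemma~\ref{lem:necessary} gives $f_k(G_k)\geq\log_2n_k$.
The tree-width of $G_k$, and hence $\rho_k(G_k)$, is at most $n_k+1$.
Consider an $r$-shallow minor of $G_k$ with $k>4r+1$.
The branch sets containing original vertices are pairwise non-adjacent, and all other branch sets have at most three neighbors.
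Only finitely many $k$ remain for each $r$, so the class has bounded expansion.
\end{proof}

\section{Edges that are not valid}\label{sec:count}

We first note that few edges care about the direction from which a connected set is entered.

\begin{lemma}\label{lem:reroot}
Let $H$ have maximum degree at most $\Delta$ and no induced path on more than $p$ vertices.
Let $u$ be a vertex and $K$ a connected set with $|N(K)|\leq q$.
Of the edges in $K$ that reach $u$ in $H$, all but at most $p(q\Delta+1)(\Delta+1)\Delta$ reach $a$ in $K+a$ for every $a\in N(K)$.
\end{lemma}
\begin{proof}
Let $W$ consist of the vertices of $K$ with a neighbor outside $K$, together with $u$ if $u\in K$.
Using shortest paths, extend $W$ to a connected set $W'\subseteq K$ with at most $p(q\Delta+1)$ vertices.
Discard the edges with an end in $N[W']$.
For any other edge $e$, the set $Z(e)$ avoids $W'\cup N(K)$.
A path from $e$ to $u$ in $R_H(e)$ meets $W$ before it leaves $K$, and the claim follows.
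\end{proof}

The next proof follows the recursion that Fox, Loh and Sudakov~\cite{FLS} use to find large induced trees: delete the neighborhood of the root, and take a minimal set of neighbors that dominates the large components.
We need the exact base of the exponential, and a tree through a marked edge.

\begin{lemma}\label{lem:rooted}
Let $r$ be a vertex of a connected graph $H$ in which all induced trees containing $r$ have size at most $h$.
Let $X$ be a set of edges reaching $r$, and suppose all induced trees containing $r$ and an edge of $X$ have size at most $g\geq0$.
Then $|X|=O(b^{0.99g+0.01h})$.
In particular, $|V(H)|=O(b^h)$.
\end{lemma}
\begin{proof}
Let $p_0\cdots p_m$ be a shortest path from $r=p_0$ to any vertex.
For a neighbor of $p_m$ off the path, its first neighbor $p_i$ on the path has $i\geq m-2$.
Neighbors with the same $i$ and the same color form an induced tree with $p_0\cdots p_i$.
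Hence the maximum degree is at most $3dh+1$.
By Lemma~\ref{lem:half}(i), induced paths have $O(h)$ vertices.

Let $c_h\geq1$ be the least constant for which the bound holds for all values up to $h$. It is finite by the degree bound.
We show that $c_h\leq(1+O(h^{-2}))c_{h-1}$ for large $h$, which implies that $c_h$ is bounded.
We may assume $|X|\geq b^{0.01h}$.

There are $O(h^2)$ components of $H-N[r]$.
By Lemma~\ref{lem:reroot}, after discarding $\poly(h)$ edges, every edge of $X$ lies in a component $K$ and reaches each $a\in N(K)$ in $K+a$.
Call a component \emph{large} if it has at least $|X|/h^4$ of these edges.
The large components contain $(1-O(h^{-2}))|X|$ of them.
Let $A\subseteq N(r)$ be minimal such that every large component has a neighbor in $A$.
Then every $a\in A$ has a \emph{private} large component, adjacent to no other vertex of $A$.

Suppose $A$ is a clique, so $|A|\leq b$.
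For some $a\in A$, the large components adjacent to $a$ contain $(1-O(h^{-2}))|X|/b$ of the edges.
Together with the root $a$ they satisfy the hypothesis with $g-1$ and $h-1$, as $r$ can be added to any of the trees.
Thus $(1-O(h^{-2}))|X|\leq c_{h-1}b^{0.99g+0.01h}$.

Otherwise let $a,a'\in A$ be non-adjacent, with private components $K,K'$.
Induced trees through $a$ in $K+a$ and through $a'$ in $K'+a'$ can be joined at $r$.
So one of the two graphs satisfies the hypothesis with $g$ and $\lfloor h/2\rfloor$.
This gives $|X|\leq h^4c_{h-1}b^{0.99g+0.005h}\leq c_{h-1}b^{0.99g+0.01h}$.

For the last statement take $g=h$ and the edges of a breadth-first search tree.
\end{proof}

\begin{proposition}\label{prop:count}
Let $H$ be a connected graph with $n$ vertices and maximum degree at most $\Delta=O(k^4)$, and let $k$ be large.
Let $X$ be a set of edges that are not valid in $H$ and reach a common vertex $u$.
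Then
\[
 |X|\leq b^{0.45k}\qquad\text{or}\qquad |X|^3n=O(L^4).
\]
Consequently $g_k(H)=O(L)$ for all $k$ and all $H$ of maximum degree $O(k^4)$.
\end{proposition}
\begin{proof}
The consequence follows from $n\geq|X|/d$. For bounded $k$ it is trivial, since the edges of $X$ are within distance $k$ of $u$.
Assume $|X|>b^{0.45k}$.

\begin{claim}\label{cl:notree}
$H$ has no induced tree on $\lceil1.2k\rceil$ vertices.
\end{claim}
\begin{claimproof}
Suppose first that there is an induced tree on $2k$ vertices.
Take the set given by Lemma~\ref{lem:half}(iii) for $u$.
It meets $Z(e)$ for only $\poly(k)$ edges $e$, and any other edge of $X$ is valid by Lemma~\ref{lem:half}(ii).
So there is no such tree.

Now let $T$ be an induced tree on $\lceil1.2k\rceil$ vertices.
There are $\poly(k)$ components of $H-N[T]$.
By Lemma~\ref{lem:reroot}, one of them, $K$, has at least $b^{0.449k}$ edges of $X$ reaching some $a\in N(T)$ in $K+a$.
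By Lemma~\ref{lem:rooted} with $h=2k$, one of these edges lies with $a$ in an induced tree of size at least $0.42k$ in $K+a$.
Lemma~\ref{lem:half}(i) gives an induced tree through $a$ of size at least $0.6k$ in $T+a$.
Their union shows that the edge is valid, a contradiction.
\end{claimproof}

A \emph{rooted set} is a pair $(K,a)$ with $K$ connected and $a\in N[K]$.
Its \emph{trees} are the induced trees in $K+a$ containing $a$, and its \emph{height} is their largest size.
The next claim uses the path argument of Gy\'arf\'as~\cite{Gya}.

\begin{claim}\label{cl:split}
Let $(K,r)$ be a rooted set, and let $\mu,\nu$ be probability measures on $K$ giving each vertex mass at most $b^{-0.43k}$.
There are an integer $0\leq z\leq2k$ and rooted sets $(V_1,a_1)$, $(V_2,a_2)$ with $V_i\subseteq K$ and $a_i\notin V_i$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\mu(V_1)$ and $\nu(V_2)$ are $\Omega((z+1)^{-2})$, and each $V_i$ has $\poly(k)$ neighbors in $K$;
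\item any tree of $(V_1,a_1)$ and any tree of $(V_2,a_2)$ lie in an induced tree whose size is at least $z$ plus the sum of their sizes;
\item every tree of $(V_i,a_i)$ lies in a tree of $(K,r)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Put $\sigma=\mu+\nu$ and $(C_0,r_0)=(K,r)$.
Given $(C_j,r_j)$, let $C_{j+1}$ and $C'_{j+1}$ be the components of $C_j-N[r_j]$ with the largest and second largest $\sigma$-mass. A missing component is treated as empty.
Choose $r_{j+1},r'_{j+1}\in C_j\cap N(r_j)$ adjacent to $C_{j+1}$ and $C'_{j+1}$ respectively, and choose them equal if possible.
Stop at the first $i$ with $\sigma(C_{i+1})<3/2$.
The path $r_0\cdots r_i$ is induced, so $i\leq2k$.

Call a component of $C_j-N[r_j]$ \emph{large} if it has at least $b^{0.41k}$ vertices.
By Lemma~\ref{lem:rooted}, it then has height at least $0.41k-O(1)$ from any of its neighbors.
By Claim~\ref{cl:notree}, no vertex of $N(r_j)$ is adjacent to three large components.
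For the same reason, a minimal subset of $C_j\cap N(r_j)$ dominating the large components has no three independent vertices, since their private components could be joined at $r_j$.
So there are at most $4d$ large components.
The rest of $C_j$ has mass at most $b^{-0.01k}$.

\emph{Case 1: $\sigma(C_i)\leq7/4$.}
Since $\sigma(C_j)-\sigma(C_{j+1})\leq4d\,\sigma(C'_{j+1})+b^{-0.01k}$, we have $\sum_{j=1}^i\sigma(C'_j)\geq1/(20d)$.
Hence $\sigma(C'_j)=\Omega((i-j+1)^{-2})$ for some $1\leq j\leq i$.
Also $\mu(C_i),\nu(C_i)\geq1/2$.
Take $(C'_j,r'_j)$ and $(C_i,r_i)$ in the appropriate order, with $z=i-j$.
If $r'_j=r_j$, the path $r_j\cdots r_i$ joins their trees into an induced tree.
Otherwise $r'_j$ has no neighbor in $C_j$, and $r_j$ has none in $C'_j$.
We then prolong this path to $r'_j$, directly if $r_jr'_j$ is an edge and through $r_{j-1}$ if not.
This proves (2).

\emph{Case 2: $\sigma(C_i)>7/4$.}
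Now $\mu(C_i),\nu(C_i)>3/4$.
So some component of $C_i-N[r_i]$ has $\mu$-mass $\Omega(1)$, and some component has $\nu$-mass $\Omega(1)$.
We can take them distinct, because every component has $\sigma$-mass less than $3/2$, so at least two have $\sigma$-mass $\Omega(1)$.
Call them $V_1,V_2$.
Choose their roots in $C_i\cap N(r_i)$, equal if possible, and put $z=0$.
Then (2) holds as before.

In both cases the neighbors of $V_1,V_2$ in $K$ lie in $N[\{r_0,\ldots,r_i\}]$, and (3) follows by adding an initial part of $r_0\cdots r_i$.
\end{claimproof}

Fix one end of each edge of $X$.
Let $\mu$ be the distribution of this end for a uniformly random edge of $X$, and let $\nu$ be uniform on $V(H)$.
Claim~\ref{cl:split} for $(V(H),u)$ gives $(V_1,a_1)$, $(V_2,a_2)$ and $z$.
Write $h_i$ for the height of $(V_i,a_i)$.
By Lemma~\ref{lem:rooted}, $b^{h_2}=\Omega(n/(z+1)^2)$.
By (2), the trees of $(V_1,a_1)$ containing an edge of $X$ have size less than $g=k-z-h_2$.

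Apply the claim again to $(V_1,a_1)$, taking both measures to be $\mu$ conditioned on $V_1$.
We get $(V_3,a_3)$, $(V_4,a_4)$ and $z'$, and by symmetry we may assume $h_3\leq h_4$.
Let $X'$ consist of the edges of $X$ in $V_3$ that reach $a_3$ in $V_3+a_3$.
As $V_3$ has $\poly(k)$ neighbors in $H$, Lemma~\ref{lem:reroot} gives
\[
 |X'|=\Omega\left(|X|(z+1)^{-2}(z'+1)^{-2}\right).
\]
Let $g'$ be the largest size of a tree of $(V_3,a_3)$ containing an edge of $X'$.
Then $g'\leq h_3$. Also $g'\leq g$ by (3), and $g'+h_3+z'\leq k$ by (2).
By Lemma~\ref{lem:rooted},
\[
 |X'|^3=O(b^{2g'+h_3})=O(b^{g+k-z'})=O(b^{2k-z-z'-h_2}).
\]
Therefore $|X|^3n=O\left((z+1)^8(z'+1)^6b^{-z-z'}b^{2k}\right)=O(L^4)$.
\end{proof}

\section{Graphs of small maximum degree}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $G$ belong to a fixed class of bounded expansion, and let $H$ be an induced subgraph of maximum degree at most $\Delta=O(k^4)$.
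Then $f_k(H)=O(L)$.
\end{proposition}

For bounded $k$ this follows from Lemma~\ref{lem:load}(ii), so let $k$ be large.
Put $s=\lceil b^{k/100}\rceil$.
Then $L$ is about $s^{50}$, and $\poly(k)\leq\sqrt s$.
We may assume that $H$ is connected and has at least $s$ vertices.

The plan is to distribute the edges among connected pieces of $H$ and to merge the pieces in rounds.
By Proposition~\ref{prop:count}, doubling the pieces reduces the number of uncovered edges per piece by a constant factor.
The costs of the rounds then form a geometric series.

\subsection{Cells and feet}

Let $D=\lceil\varepsilon k\rceil$, where $\varepsilon>0$ is a constant so small that $(3d/\varepsilon)^{2D}<s$ for large $k$.
Call a set \emph{rich} if it contains an induced tree on $2k$ vertices.

\begin{claim}\label{cl:rich}
A connected induced subgraph with at least $s$ vertices and diameter at most $2D$ is rich.
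\end{claim}
\begin{claimproof}
Take a breadth-first search tree, so that the parent of each vertex is its first neighbor in the search order.
Label a vertex by its color and by its position $i\geq1$ among the children of its parent that have this color.
A vertex is determined by the labels on its path from the root.
Add to this path, for each vertex on it, the earlier siblings of the same color.
The result is an induced tree whose size is the sum of the positions.
So if the subgraph is not rich, it has at most $\sum_{m\leq2D}d^m\binom{2k}{m}\leq(3d/\varepsilon)^{2D}<s$ vertices.
\end{claimproof}

Let $A$ be a maximal set of vertices at pairwise distance greater than $D$.
Partition $H$ into trees of radius at most $D$ rooted at the vertices of $A$.
Split each tree with at least $s$ vertices by Lemma~\ref{lem:partition} into subtrees with between $s$ and $\Delta s$ vertices. These are rich by Claim~\ref{cl:rich}.
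Now contract all parts, weight them by their numbers of vertices, and apply Lemma~\ref{lem:partition} with $x=s$ to a spanning tree.
The degrees in that tree are at most $\Delta^2s$.
We obtain a partition of $H$ into connected \emph{cells} with between $s$ and $s^3$ vertices, each of which is rich or meets $A$.

Let $e$ be a valid edge.
Intersect $R_H(e)$ with the union of the cells meeting $N[e]$, and take the component containing $e$.
If this component is all of $R_H(e)$, call it $F_e$.
Otherwise it has a neighbor in $R_H(e)$ whose cell $C(e)$ avoids $N[e]$, and we let $F_e$ be its union with $C(e)$.
The \emph{foot} $F_e$ is connected, contains $e$, avoids $Z(e)$, and has at most $s^4$ vertices.
The feet have load at most $(1+\Delta s^3)s^3(\Delta+1)\Delta\leq s^7$.

The edges that are valid in their own feet are covered by $O(ks^7)$ forests, by Lemma~\ref{lem:load}(ii).
Let $X$ be the set of the other valid edges.
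For $e\in X$ the cell $C(e)$ exists, and by Lemma~\ref{lem:half}(ii) it is not rich.
Choose one vertex of $A$ in each such cell, and call it the \emph{anchor} of the edges $e\in X$ with this cell.
The \emph{weight} of a vertex is the number of edges of $X$ anchored at it, so it is at most $s^7$.
We say that an edge \emph{belongs} to any set containing its anchor.

\subsection{A forest through the anchors}

\begin{claim}\label{cl:forest}
There is a forest $S\subseteq H$, not necessarily induced, that contains all anchors and has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Any family of disjoint subtrees of $S$ can be colored with $O(1)$ colors so that subtrees touching in $H$ get different colors.
\item Either $S$ is connected, or the vertex set of each component of $S$ is rich.
\end{enumerate}
\end{claim}
\begin{claimproof}
Let $Y$ be a minimal connected induced subgraph containing the anchors.
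Every vertex of $Y$ is an anchor or a cut vertex of $Y$.
Put $m=\lceil5/\varepsilon\rceil+1$.
By Lemma~\ref{lem:rooted} there is a constant $M\geq2$ such that every connected set of at least $M$ vertices contains an induced tree on $m$ vertices.
Take a spanning tree in each block of $Y$.
If the block has at least $M$ vertices, split this tree by Lemma~\ref{lem:partition} into parts with at least $M$ vertices each.
Let $S$ be the union of all the resulting trees. Each of them has diameter at most $2M$.

For (1), add single vertices so that the family partitions $Y$.
Each subtree meets each block in a connected set of diameter at most $2M$.
So contracting these sets in a block gives a $2M$-shallow minor of $G$, which has bounded chromatic number.
Order the blocks so that each meets the union of the earlier ones in one vertex.
Only the subtree through that vertex can meet both the block and the earlier ones.
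Hence the colorings of the blocks can be combined by permuting colors.

For (2), suppose $S$ is disconnected.
Each component of $S$ contains a part of a block $B$ that was split, and therefore an induced tree $T$ on $m$ vertices inside $B$.
From each vertex of $T$, walk along $S$ until an anchor is reached, taking each step in a new block other than $B$.
This is possible because non-anchors are cut vertices and every part has at least two vertices.
These paths form an induced tree with $T$, and they end at distinct anchors.
Anchors are at distance greater than $D$, so all but one of the paths have size at least $(D-m)/2$.
The tree thus has size at least $(m-1)(D-m)/2\geq2k$.
\end{claimproof}

\subsection{Proof of Proposition~\ref{prop:small}}

An edge of $X$ is \emph{pending} until it is covered or declared \emph{exceptional}.
Put $j^*=\lceil10\log_2s\rceil$ and $\ell_j=c_12^{-j/3}L$ for $0\leq j\leq j^*$.
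Choose the constant $c_1\geq1$ so that Proposition~\ref{prop:count} gives $|X|\leq\ell_j/2$ for its set $X$ whenever $n\geq2^jL/(2d)$.
Note that $\ell_j\geq b^{0.46k}$.

\begin{claim}\label{cl:round}
Let $0\leq j\leq j^*$.
Consider disjoint subtrees of $S$, called \emph{pieces}, each of weight at least $2^jL$.
Suppose each piece $Q$ has a vertex $r$ such that at most $4\ell_j$ pending edges belong to any one \emph{branch}, that is, component of the tree $Q-r$.
Using $O(\ell_j)$ forests, and declaring $\poly(k)$ edges per anchor exceptional, we can ensure that at most $\ell_j$ pending edges belong to each piece.
\end{claim}
\begin{claimproof}
The \emph{route} of an anchor in a branch $Q'$ is a fixed shortest path from it to $r$ in $H[Q'+r]$. The route of $r$ is trivial.
Declare $e$ exceptional if $Z(e)$ meets the first $2k+2$ vertices of the route of its anchor.
Color the pieces, and separately all branches, by Claim~\ref{cl:forest}(1).

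\emph{Step 1: we reduce the number of pending edges in each piece to $O(\ell_j)$.}
Call a branch \emph{big} if it has at least $b^{0.35k}$ vertices.
The other branches of a piece have total weight at most $\Delta b^{0.35k}s^7\leq\ell_j$.
So if a piece has fewer than six big branches of some color, its branches of that color have $O(\ell_j)$ pending edges, and we leave them.
Otherwise split its branches of that color into two groups, each with at least three big branches.

Fix a piece color, a branch color, and one of the two groups, in all relevant pieces $Q$ simultaneously.
There are $O(1)$ such choices.
By Lemma~\ref{lem:rooted}, three big branches of the other group contain, together with $r$, an induced tree $\Pi_Q\ni r$ of size $k$.
At most $\poly(k)s^7$ edges have a foot touching $\Pi_Q$. Those that belong to $Q$ are left pending.

Let $e$ be any other pending edge belonging to the chosen group in $Q$.
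If its route has more than $2k+2$ vertices, Lemma~\ref{lem:half}(ii) gives a witness tree $T_e$ inside $F_e$ and the first $2k$ vertices of the route.
This tree does not touch $\Pi_Q$.
Otherwise $F_e$ and the route contain an induced path with first edge $e$ and last vertex $r$.
Let $T_e$ be the union of this path with $\Pi_Q$, which is an induced tree.

Draw an arc from $f$ to $e\neq f$ if they belong to the same branch or if $T_f$ touches $F_e$.
As $T_f$ has at most $2s^4$ vertices, the out-degrees are at most $4\ell_j+s^{12}$.
For non-adjacent $e,f$, the trees $T_e,T_f$ do not touch, unless both contain the same $\Pi_Q$.
In that case they are attached to it at $r$ by paths that otherwise do not touch.
So a proper coloring with $O(\ell_j)$ colors yields the required forests.

\emph{Step 2: we reduce this number to $\ell_j$.}
For a piece $Q$, let $Q^+$ be its union with the feet of all edges of $X$ belonging to it.
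Choose witness trees in $Q^+$ for a maximal set of pending edges of $Q$, subject to each vertex outside $Q$ being used at most $s^8$ times.
At most $O(k\ell_j/s^8)$ vertices outside $Q$ are used exactly $s^8$ times.
Call a foot \emph{spoiled} if it contains one of them. There are $O(k\ell_j/s)$ spoiled feet.

Let $H'$ be induced by $Q$ and the unspoiled feet of the edges of $X$ belonging to it.
This graph is connected and contains at least $2^jL/2$ edges, so it has at least $2^jL/(2d)$ vertices.
By maximality, a pending edge of $Q$ with an unspoiled foot and no chosen tree is not valid in $H'$.
Its route then has fewer than $2k$ vertices, by Lemma~\ref{lem:half}(ii), so it reaches $r$ in $H'$.
By Proposition~\ref{prop:count} there are at most $\ell_j/2$ such edges.
Hence at most $\ell_j$ pending edges of $Q$ have no chosen tree.

It remains to combine the chosen trees.
A vertex lies in $Q^+\setminus Q$ for at most $s^7$ pieces.
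So the parts of the trees outside their own pieces have load at most $s^{15}$.
Within one color of pieces, draw an arc from $T$ to $T'$ if they were chosen for the same piece, or if $T$ touches the part of $T'$ outside its piece.
Touching trees are joined, and the out-degrees are $O(\ell_j+k\Delta s^{15})=O(\ell_j)$.
So $O(\ell_j)$ forests suffice.
\end{claimproof}

We apply Claim~\ref{cl:round} for $j=0,\ldots,j^*$, at a total cost of $\sum_jO(\ell_j)=O(L)$ forests.
For $j=0$, set aside the components of $S$ of weight less than $L$.
Partition the others into pieces by Lemma~\ref{lem:partition} with $x=L$.

For $j\geq1$, set aside each component that consists of a single piece of round $j-1$.
In every other component, contract the pieces and partition the resulting tree into stars with at least one leaf.
A star with one leaf becomes a new piece, with $r$ arbitrary.
For a larger star with central piece $Q_0$, weight each vertex of $Q_0$ by the number of leaf pieces attached to it.
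Split $Q_0$ by Lemma~\ref{lem:partition} with $x=2$.
Each part, with its attached leaf pieces, becomes a new piece, and $r$ is its center.
Every new piece contains two old pieces, so it has weight at least $2^jL$.
Each branch meets at most two old pieces, so it has at most $2\ell_{j-1}\leq4\ell_j$ pending edges.

Every component that was set aside has $O(L)$ pending edges.
If $S$ is connected and was set aside, we use one forest for each of them.
If $S$ is disconnected, all its components are rich.
For each anchor in a component $Q$ that was set aside, take the set in $H[Q]$ given by Lemma~\ref{lem:half}(iii).
Declare the edges $e$ with this anchor exceptional if $Z(e)$ meets this set.
Every other pending edge $e$ of $Q$ has a witness tree in $Q\cup F_e$.
These trees combine into $O(L)$ forests as at the end of Step~2.

Two kinds of edges remain.
There are the exceptional edges, at most $\poly(k)\leq\sqrt s$ per anchor.
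There are also the pending edges in the pieces of round $j^*$, at most $\ell_{j^*}=O(Ls^{-3})$ per piece.
Each of these pieces has at least $2^{j^*}L/s^7\geq Ls^3$ vertices.

We finish with Lemma~\ref{lem:load}(iii).
Let $W$ be a vertex set, and consider the remaining edges that are not valid edges of $H-W$.
At most $(s^7+\ell_{j^*})|W|$ of them have a foot meeting $W$ or are pending in a piece meeting $W$.
Each of the others has a witness tree meeting $W$, so in $H-W$ it reaches one of the at most $\Delta|W|$ vertices of $N(W)$.
Fix such a vertex, and let $n$ be the order of its component in $H-W$.
If $x$ of these edges reach it and are exceptional, the component contains at least $x/\sqrt s$ cells, so $n\geq x\sqrt s$.
Proposition~\ref{prop:count} then gives $x=O(Ls^{-1/8})$.
If $x\geq1$ of them reach it and are pending, the component contains a piece, so $n\geq Ls^3$ and $x=O(L/s)$.
Thus Lemma~\ref{lem:load}(iii) applies with $\lambda=O(\Delta Ls^{-1/8})$, and $O(k^2\lambda)=O(L)$ further forests suffice.
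\qed

\section{Vertices of large degree}\label{sec:large}

This section uses only the standing assumptions.

\begin{proposition}\label{prop:large}
The graph $G$ has an induced subgraph $H$ of maximum degree $O(k^4)$ such that, with $\lambda=g_k(H)+\poly(k)$,
\[
 f_k(G)\leq f_k(H)+O(\lambda+\log\chi(J)).
\]
Here $J$ is a union of $O(k^2\lambda)$ graphs.
For each of them $G$ contains a $\Gamma$-replacement, for some gadget $\Gamma$ with at most $k$ vertices besides its ends.
\end{proposition}

\subsection{Paths to hubs}

Order the vertices so that each has at most $d$ earlier neighbors.
A \emph{hub system of width $t$} is a set $U$ of \emph{hubs}, where each hub $u$ has a \emph{pad} $P(u)$ consisting of $tk$ later neighbors of one color.
A hub may be designated \emph{false} for some edges, and it is \emph{true} for all others.

A \emph{hub path} for $e$ is an induced path $p_0\cdots p_mu$ of size at most $k$ with first edge $e$, where $u$ is a true hub for $e$.
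Its \emph{body} is $\{p_0,\ldots,p_m\}$. We allow $m=0$.
The path is \emph{minimal} if no proper subset of its body is the body of a hub path for $e$.

\begin{lemma}\label{lem:assemble}
Consider a hub system of width $t\leq\lambda$ in which each hub is false for at most $\lambda$ edges.
Suppose each edge $e$ of a set $X$ has a minimal hub path with body $B_e$ and last vertex $u_e$, and a set $W_e\supseteq N[B_e]\cap P(u_e)$ of at most $t/2$ vertices.
Suppose the bodies have load at most $\lambda$.
Join distinct $e,f\in X$ if $B_e$ touches $B_f$ or $N[B_e]\setminus W_e$ meets $P(u_f)$, and suppose this graph has an orientation of out-degree at most $\lambda$.
Then $O(\lambda+\log\chi(J))$ forests cover $X$, with $J$ as in Proposition~\ref{prop:large}.
\end{lemma}
\begin{proof}
Let $B_e=\{p_0,\ldots,p_m\}$, and let $v\in N(B_e)\setminus\{u_e\}$ be a true hub for $e$.
By minimality, one of the following holds:
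\begin{itemize}
\item $v$ is adjacent to $p_m$;
\item $m=1$ and $v$ is adjacent to $p_0$;
\item $m\geq2$ and $v\in Z(e)$.
\end{itemize}
In each case there is a gadget with ends $u_e,v$ and all other vertices in $B_e$. In the last case it is the $m$-lollipop.
Let $A_e$ be the set of those $v$ that are earlier neighbors of $p_0$ or $p_m$, so $|A_e|\leq2d$.
Every hub in $N[B_e]$ outside $A_e+u_e$ is false for $e$, lies in $B_e$, or has an earlier neighbor in $B_e$.
So a given hub occurs in this way for at most $(d+2)\lambda$ edges $e$.
Add an arc from $f$ to $e$ whenever $u_f$ is such a hub for $e$.
The resulting \emph{conflict graph} on $X$ is $O(\lambda)$-degenerate.

Let $J_0$ be the graph on $U$ with the edges $u_ev$ for $e\in X$ and $v\in A_e$.
Fix a proper coloring $\varphi$ of $J_0$ with $q=\chi(J_0)$ colors.
Classify the hubs by their own color and the color of their pad in the star coloring.
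We treat each of the at most $d^2$ classes separately, with the edges $e$ such that $u_e$ is in it.
The hubs of a class and their pads induce a star forest, in which each hub with its pad is a component.
Split every pad into $t$ parts of $k$ vertices, indexed by the residues modulo $t$.
A residue is \emph{free} for $e$ if $W_e$ avoids the parts with that index in all pads of the class.
At least half of the residues are free.

Let $N$ be a multiple of $t$, and choose independent uniformly random sets $\Phi_1,\ldots,\Phi_N$ of colors of $\varphi$.
An index $i$ is \emph{allowed} for $e$ if its residue is free, $\varphi(u_e)\in\Phi_i$, and $\varphi(A_e)\cap\Phi_i=\emptyset$.
The expected number of allowed indices is at least $2^{-2d-2}N$.
There are at most $2^t(q+1)^{2d+1}$ possibilities for $\varphi(u_e)$, $\varphi(A_e)$ and the set of free residues.
By Chernoff's inequality and a union bound, for some $N=O(\lambda+\log q)$ we can make every list of allowed indices larger than the degeneracy of the conflict graph.
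Color the conflict graph from these lists.

For an index $i$, take the hub paths of the edges colored $i$.
At each of their last vertices, add the part of its pad indexed by $i$ modulo $t$.
The bodies do not touch each other or any added part of a pad.
A body $B_e$ does not touch $u_f\neq u_e$ either, since $u_f\in A_e$ is excluded by $\Phi_i$ and all other cases are conflicts.
So we obtain a $k$-strong forest.

Finally, color the hubs with $O(\lambda)$ colors so that $u_e$ differs from all hubs in $B_e$.
This is possible because the bodies have load at most $\lambda$.
Some color class induces a subgraph $J$ of $J_0$ with $q=O(\lambda\chi(J))$.
The gadgets for the edges of $J$ have no inner vertex in $V(J)$.
Each vertex is an inner vertex of at most $2d\lambda$ of them.
So they can be sorted into $O(k^2\lambda)$ families, each consisting of internally disjoint copies of one gadget.
\end{proof}

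\subsection{Proof of Proposition~\ref{prop:large}}

We use two hub systems.
The first covers the valid edges with an end of large degree.
The second covers the other valid edges, except for those that are valid in $H$.
Each gives a graph $J$, and we keep the one with larger chromatic number.

\paragraph{The first system.}
Let $t_1=2(d+1)k+2k^2$, and let $U_1$ be the set of vertices with at least $dt_1k$ later neighbors.
Choose pads of width $t_1$.
Non-hubs have degree less than $\Delta_1=dt_1k+d=O(k^3)$.
Let $u$ be false for $e$ if some vertex of $P(u)$ is a later neighbor of both ends of $e$.
Each hub is false for at most $\beta=d^2t_1k$ edges.
Let $X_1$ be the set of valid edges with an end in $U_1$.
The \emph{options} of $e\in X_1$ are its witness trees and the bodies of its hub paths.

\begin{claim}
Every vertex set $W$ meets all options of at most $\poly(k)|W|$ edges of $X_1$.
\end{claim}
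\begin{claimproof}
Discard the edges inside $W$, the edges with a non-hub end in $W$, and the edges for which a hub in $W$ is false.
There are at most $(d+\Delta_1+\beta)|W|$ of these.
Let $e$ be another edge whose options all meet $W$.
If an end of $e$ were in $W$, it would be a true hub, and the other end alone would be an option avoiding $W$.
So $e$ avoids $W$.

Follow a witness tree from $e$ to a first vertex of $W$.
This path contains no true hub for $e$, since that would give an option avoiding $W$.
Its last vertex is therefore a non-hub.
Delete this vertex and call the remaining path $Q_e$.
There are at most $\Delta_1|W|$ choices for the last vertex $v$ of $Q_e$.
Fix $v$, and let $X'$ be the corresponding set of edges. It suffices to show $|X'|\leq\poly(k)$.

For $f\in X'$, the path $Q_f$ contains a hub, because $f$ does. The last hub on it is false for $f$.
If $|X'|>d\beta$, we find $d+1$ distinct hubs $u_0,\ldots,u_d$ in this way.
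Each $u_i$ is joined to $v$ by a path $R_i$ of size at most $k$ that avoids $W$ and contains no other hub.
Discard the edges $e$ for which some $u_i$ is false, or $Z(e)$ contains a non-hub of some $R_i$, or $Z(e)$ contains all the $u_i$.
This discards $\poly(k)$ edges. For the last condition, note that the $u_i$ have at most $d$ common neighbors, as $G$ is $d$-degenerate.

Any edge $e$ left in $X'$ would reach the true hub $u_i$ in $Q_e\cup R_i$ for some $i$.
The corresponding induced path is a hub path or contains a witness tree.
Either way $e$ has an option avoiding $W$, a contradiction.
\end{claimproof}

By Lemma~\ref{lem:load}(i) we can choose options of load $\lambda_0=\poly(k)$, and we may take them inclusion-minimal.
The edges whose option is a witness tree are covered by Lemma~\ref{lem:load}(ii).
Every other edge $e$ has a minimal hub path, with body $B_e=\{p_0,\ldots,p_m\}$ and last vertex $u_e$.

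Let $W'_e$ consist of $B_e$ and the earlier neighbors of its vertices.
Let $W''_e=(N[B_e]\cap P(u_e))\setminus W'_e$.
Since $u_e$ is true for $e$, no vertex of $W''_e$ is adjacent to both ends of $e$. In particular $W''_e=\emptyset$ if $m=0$.
If $|W''_e|\geq k^2$, then $k$ of its vertices have the same first neighbor $p_i$ on the path.
Together with $p_0,\ldots,p_{\max(i,1)}$ they induce a tree, which contains a witness tree for $e$.
Every vertex of this tree is in $B_e$ or has an earlier neighbor in $B_e$.
So these witness trees have load at most $(d+1)\lambda_0$, and Lemma~\ref{lem:load}(ii) applies again.

For the remaining edges, $W_e=W'_e\cup W''_e$ has at most $t_1/2$ vertices.
Orient touching bodies as in Lemma~\ref{lem:load}(ii).
If $N[B_e]\setminus W_e$ meets $P(u_f)$, then a vertex of $P(u_f)$ has an earlier neighbor in $B_e$, and we orient from $f$ to $e$.
All out-degrees are $\poly(k)$, so Lemma~\ref{lem:assemble} applies with $\lambda=\poly(k)$.

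\paragraph{The second system.}
Let $t_2=4\Delta_1+2dk^2$.
Go through the vertices from last to first, and put a vertex into $U_2$ if it has at least $dt_2k$ later neighbors outside $U_2$.
Then $U_2\subseteq U_1$, and $H=G-U_2$ has maximum degree less than $\Delta=dt_2k+d=O(k^4)$.
Choose pads of width $t_2$ inside $H$, and let all hubs be true.
The edges that are valid in $H$ are covered by $f_k(H)$ forests.
Let $X_2$ consist of the valid edges of $G$ that are not in $X_1$ and are not valid in $H$.

An edge $e\in X_2$ lies in $H$, and its witness trees meet $U_2$.
So it has a minimal hub path, whose body $B_e=\{p_0,\ldots,p_m\}$ lies in $H$ and has $m\geq1$.
Let $W_e=N_H[B_e]$.
The ends of $e$ have degree less than $\Delta_1$.
For $i\geq2$, fewer than $dk$ vertices of $H$ outside $\{p_0,\ldots,p_i\}$ have $p_i$ as their first neighbor on the path, since otherwise $e$ would be valid in $H$.
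Hence $|W_e|\leq2\Delta_1+dk^2=t_2/2$.
The set $N[B_e]\setminus W_e$ meets no pad.

Every edge of $X_2$ reaches all vertices of its body in $H$, so the bodies have load at most $g_k(H)$.
Suppose $B_f$ touches $B_e$.
Then either $Z(f)$ meets $B_e$, which happens for at most $k\Delta^2$ edges $f\in X_2$, or $f$ reaches $p_0$ in $H$.
So each body touches at most $g_k(H)+k\Delta^2$ others.
Thus Lemma~\ref{lem:assemble} applies with $\lambda=g_k(H)+\poly(k)$.
\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:char}}\label{sec:main}

A star coloring with $d$ colors gives $f_1(G)\leq\binom d2$, so we may assume $k\geq2$ in the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standing assumptions hold with $b=\omega-1$ and some $d=d(\cC)$.
Apply Proposition~\ref{prop:large}.
By Propositions~\ref{prop:count} and~\ref{prop:small}, both $\lambda$ and $f_k(H)$ are $O(L)$.
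Each of the gadgets contains a path between its ends with at most $k$ internal vertices.
So every subgraph of $J$ has average degree $O(k^2\lambda\rho_k(G))$.
Hence $\log\chi(J)=O(k+\log(2+\rho_k(G)))$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i) Necessity is Lemma~\ref{lem:necessary}.
For sufficiency we use a theorem of Dvo\v{r}\'ak~\cite{Dvo}: if the graphs whose $1$-subdivision is a subgraph of a member of $\cC$ have bounded chromatic number, then $\cC$ has bounded acyclic chromatic number.
It follows that $\cC$ has bounded degeneracy and bounded star chromatic number~\cite{ACKKR}.
So the standing assumptions hold for some $d$ and $b$.

Fix $k$ and apply Proposition~\ref{prop:large}.
Then $\lambda$ is bounded by Proposition~\ref{prop:count}, and $f_k(H)$ is bounded by Lemma~\ref{lem:load}(ii), as $H$ has bounded degree.
The graph $J$ is a union of boundedly many graphs of bounded chromatic number.
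So $\chi(J)$ is bounded, and hence so is $f_k(G)$.

(ii) Lollipops contain triangles, so only the two paths matter.
By Lemma~\ref{lem:necessary}, bounds on $f_1$ and $f_2$ give the condition in (i).
It remains to prove the polynomial bound.

In a triangle-free graph, $R_H(e)$ is the whole component of $e$.
Every connected triangle-free graph on $n$ vertices has an induced tree on at least $\sqrt n$ vertices~\cite{FLS}.
By Lemma~\ref{lem:half}(ii), a component with an edge that is not valid therefore has at most $4k^2$ vertices.
So $g_k\leq4dk^2$ for every induced subgraph of $G$, and $\lambda=\poly(k)$ in Proposition~\ref{prop:large}.
Since only two gadgets occur, $\log\chi(J)=O(k^2\lambda)$.
Finally, a valid edge of $H$ that is not a valid edge of $H-W$ either meets $W$ or reaches a vertex of $N(W)$ in $H-W$.
There are at most $\poly(k)|W|$ such edges, so $f_k(H)=\poly(k)$ by Lemma~\ref{lem:load}(iii).
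\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the growth of $f_k$ in $k$, up to a constant factor, for planar graphs, for graphs of bounded tree-width, and for graphs excluding a fixed clique as a minor or topological minor.
The constants from our proof are very large.
In particular, the proof gives nothing new for small $k$, or for fixed $k$ and growing tree-width.

Several questions remain.
Theorem~\ref{thm:lower}(i) matches Theorem~\ref{thm:main} for classes that contain all graphs whose blocks are cliques on at most $\omega$ vertices.
For other minor-closed classes, such as the graphs on a fixed surface other than the sphere, the base of the exponential may be smaller than $\sqrt{\omega-1}$.
For triangle-free classes of bounded expansion the growth is polynomial by Theorem~\ref{thm:char}(ii), and it can be linear or larger by~\cite{AGRU}. We do not know the best exponent.
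Finally, it would be interesting to extend Theorem~\ref{thm:char} to classes that are closed only under induced subgraphs.

\end{document}
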